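\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\FF}{\mathbb F}

\begin{document}

\title[Base size in bounded valency]{The base size of vertex-transitive graphs\\ of bounded valency}
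\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $d$, all but finitely many quasiprimitive, biquasiprimitive or almost simple vertex-transitive groups of automorphisms of finite connected graphs of valency at most $d$ have a base of size $2$. More generally, if a vertex-transitive group on a large connected graph of valency at most $d$ has no such base, then it has a normal subgroup which is not semiregular, has many orbits, and is a direct power of a small simple group modulo a semiregular normal subgroup.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}

A set of points is a \emph{base} for a permutation group if only the identity fixes all of them, and the \emph{base size} is the least size of such a set. Barbieri, Sabatini and Spiga \cite{BSS} recently showed that the automorphism group of a finite connected vertex-transitive cubic graph has base size at most $2$, unless the graph has at most $90$ vertices or is a split Praeger--Xu graph. They ask whether anything similar is true in higher valency, and they note that it is not even clear what the exceptions should be. Their proof starts from the descriptions of the vertex-stabiliser due to Tutte \cite{Tutte} and Djokovi\'c \cite{Djokovic}, which are specific to small valency.

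Among connected $4$-valent vertex- and edge-transitive graphs, the Praeger--Xu graphs are singled out by an abelian normal subgroup that is not semiregular \cite{Praeger,PX}. For the graph $\mathrm C(r,s)$ and for its split, one can take a group $C_2^r$, and its number of orbits grows with $r$. We show that in every valency, and for every local action, the absence of a base of size $2$ forces a normal subgroup of a similar kind. Logarithms are to base $2$ throughout.

\begin{theorem}\label{thm:main}
For all positive integers $d$ and $k$ there is a constant $c$ with the following property. Let $\Gamma$ be a finite connected graph of valency at most $d$, and let $G\leqslant\Aut(\Gamma)$ be vertex-transitive with base size greater than $2$. Then one of the following holds:
\begin{description}
\item[(i)] $|V\Gamma|\le c$;
\item[(ii)] $G$ has a chief factor $N/M\cong T^\ell$, with $T$ simple, such that $M$ is semiregular, while $N$ is not semiregular and has more than $k$ orbits. Moreover, either $|T|\le c$, or $T$ is of Lie type and $\log|T|\le c(\log\ell)^2$.
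\end{description}
\end{theorem}

The group $T$ may be nonabelian, as is shown by $\Alt(5)\wr C_r$ acting on the lexicographic product of an $r$-cycle with five isolated vertices.

There is also a version without exceptions. Call a chief factor $T^\ell$ of a finite group \emph{$c$-wide} if $T$ is abelian, or $|T|\le c$, or $T$ is of Lie type and $\log|T|\le c(\log\ell)^2$. Let $W_c(G)$ be the largest normal subgroup of $G$ all of whose $G$-chief factors are $c$-wide.

\begin{theorem}\label{thm:radical}
For every $d$ there is a constant $c$ with the following property. If $\Gamma$ is a finite connected graph of valency at most $d$ and $G\leqslant\Aut(\Gamma)$ is vertex-transitive, then $G_\alpha\cap G_\beta\leqslant W_c(G)$ for some vertices $\alpha$ and $\beta$.
\end{theorem}

\subsection{Consequences and open directions}

A transitive group is \emph{quasiprimitive} if all its nontrivial normal subgroups are transitive, and \emph{biquasiprimitive} if it is not quasiprimitive but these subgroups have at most two orbits. These are the basic objects of the normal quotient method. Among them, each valency contributes only finitely many exceptions.

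\begin{corollary}\label{cor:basic}
For every $d$ there is $n_0$ with the following property. Let $\Gamma$ be a finite connected graph of valency at most $d$ with more than $n_0$ vertices, and let $G\leqslant\Aut(\Gamma)$ be vertex-transitive. If $G$ is quasiprimitive, biquasiprimitive or almost simple, then $G$ has base size at most $2$. In particular, $|G_\alpha|<|V\Gamma|$.
\end{corollary}
\begin{proof}
In the first two cases, apply Theorem~\ref{thm:main} with $k=2$. In the third, apply Theorem~\ref{thm:radical}, noting that $W_c(G)=1$ when the socle has order greater than $c$.
\end{proof}

Praeger, Spiga and Verret \cite{PrSV} reduced the problem of bounding $|G_\alpha|$ for quasiprimitive and biquasiprimitive groups to simple groups, and locally primitive groups with composition factors of bounded rank are treated in \cite{PPSS}. When $|G_\alpha|$ is bounded, Corollary~\ref{cor:basic} follows from an easy argument with conjugacy classes, of the kind used in \cite{LPS}. But $|G_\alpha|$ is not bounded in general, even for symmetric groups in valency $4$ \cite{PoSV}. Nor is it enough to know the composition factors of $G_\alpha$: for $m\ge3$, a Borel subgroup of $\PSL_m(3)$ is a $\{2,3\}$-group meeting all of its conjugates nontrivially.

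The bound on the distinguishing cost obtained in \cite{BSS} extends as well.

\begin{corollary}
In Corollary~\ref{cor:basic}, if $n_0$ is large enough, then some set of three vertices has trivial setwise stabiliser in $G$.
\end{corollary}
\begin{proof}
Let $\{\alpha,\beta\}$ be a base with $\alpha\ne\beta$. If these vertices are at distance at least $3$, then, as in \cite{BSS}, we add a neighbour of $\alpha$ on a geodesic to $\beta$, and the three distances are distinct. Suppose that their distance is at most $2$. The setwise stabiliser of $\{\alpha,\beta\}$ is a group $\langle t\rangle$ of order at most $2$. If $t\neq1$, then $t$ moves at least half of the vertices, since otherwise a conjugate of $t$ would fix $\alpha$ and $\beta$. So we can add a vertex at distance at least $5$ from $\alpha$, moved by $t$ if $t\ne1$.
\end{proof}

We should be clear about what is not proved here. We do not classify the graphs in Theorem~\ref{thm:main}(ii), many of which do have base size $2$; for explicit generalisations of the Praeger--Xu graphs, see \cite{DW,Praeger}. In particular, Theorem~\ref{thm:radical} is empty for soluble groups. Our constants are not explicit, so we do not recover the list of cubic graphs in \cite{BSS}. Finally, we expect that the alternative $\log|T|\le c(\log\ell)^2$ can be deleted from both theorems, but our argument does not give this (see Remark~\ref{rem:ell}).

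\subsection{Structure of the proof}

Both theorems reduce to groups with $T^\ell\leqslant G\leqslant\Aut(T^\ell)$, where $T$ is a large nonabelian simple group. This is also the deepest case in \cite{BSS}. We use the Classification of the Finite Simple Groups.

Section~\ref{sec:canonical} contains our substitute for a description of $G_\alpha$. To a normal subgroup $X$ of $G_\alpha$ of prime-power order, and to a real parameter $\lambda$, we attach a canonical element of a lattice on which $G$ acts, by maximising a function that rewards large subgroups of $X$. For most $\lambda$, this element does not change when $\alpha$ is replaced by a neighbour, so it is fixed by $G$. As $T$ fixes very few elements of the lattices we use, this bounds the orders of various subgroups of $X$. The construction is modelled on the Harder--Narasimhan filtration \cite{HN}, on the measuring argument of Chermak and Delgado \cite{CD}, and on the monotonicity of optimisers of submodular functions \cite{Topkis}.

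In Sections~\ref{sec:bounded} and~\ref{sec:classical} we apply this to groups of Lie type, and we deduce that $G_\alpha$ has few elements in small conjugacy classes. This lets us use the probabilistic method of Liebeck and Shalev \cite{LS}. Alternating groups need a separate argument, given in Section~\ref{sec:alt}. The proofs are completed in Section~\ref{sec:mono}.

\section{Preliminaries}

\subsection{Graphs and groups}

All groups are finite, and we assume without loss of generality that $d\ge5$. The constants $c_0,c_1,\ldots$ depend only on $d$.

Let $\cC_d$ be the class of groups whose composition factors are sections of $\Sym(d)$. It is closed under subgroups and quotients. A group in $\cC_d$ has composition factors of order at most $d!$, and the primes dividing its order are at most $d$.

\begin{definition}
Let $H\leqslant G$. We call $(G,H)$ a \emph{$d$-pair} if $H\in\cC_d$ and $G=\langle H,s_1,\ldots,s_d\rangle$ for some elements $s_j$ with $|H:H\cap H^{s_j}|\le d$.
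\end{definition}

If $G$ is a vertex-transitive group of automorphisms of a connected graph of valency at most $d$, then $(G,G_\alpha)$ is a $d$-pair. Indeed, we can choose the $s_j$ to map $\alpha$ to its neighbours, and the pointwise stabilisers of the balls around $\alpha$ form a normal series of $G_\alpha$ whose factors embed in powers of $\Sym(d)$. A homomorphic image of a $d$-pair is a $d$-pair.

Most of the paper takes place under the following hypothesis:
\begin{equation}\label{hyp}\tag{$\star$}
\begin{gathered}
(G,H)\text{ is a $d$-pair and }N\leqslant G\leqslant\Aut(N)=\Aut(T)\wr\Sym(\ell),\\
\text{where $N=T_1\times\cdots\times T_\ell=T^\ell$ and $T$ is nonabelian simple.}
\end{gathered}
\end{equation}
For $S\subseteq\{1,\ldots,\ell\}$, we write $N_S=\prod_{i\in S}T_i$.

\subsection{Groups with small composition factors}

A colouring of the domain of a permutation group is \emph{asymmetric} if no nontrivial element preserves it. We write $F(K)$ for the Fitting subgroup of $K$.

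\begin{theorem}\label{thm:known}
There is a constant $c_0\ge2$ such that the following hold for every group $K$ whose nonabelian composition factors have order at most $d!$.
\begin{enumerate}
\item[(a)] If $K\leqslant\Sym(n)$, then $|K|\le c_0^n$. If $K$ is also primitive, then $|K|\le n^{c_0}$.
\item[(b)] If $K\leqslant\GL_m(Q)$ is completely reducible, then $|K|\le Q^{c_0m}$.
\item[(c)] If $K$ is soluble, then $|K|\le|F(K)|^{c_0}$.
\item[(d)] If $K\leqslant\Sym(n)$, then $K$ has an asymmetric colouring with at most $c_0$ colours.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (a) and (b) are due to Babai, Cameron and P\'alfy \cite{BCP}. Part (c) follows from (b), because $K/F(K)$ is faithful and completely reducible on $F(K)/\Phi(K)$ by Gasch\"utz's theorem. By \cite{DHM}, a transitive group $K$ of degree $n>1$ has an asymmetric colouring with at most $48|K|^{1/n}$ colours. Applying this and (a) to each orbit gives (d).
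\end{proof}

We also use that, in a primitive group of degree $n$ not containing $\Alt(n)$, every nontrivial element moves at least $\sqrt n/2$ points \cite[Theorems~5.3A and~5.4A]{DM}.

\subsection{Groups of Lie type}\label{sec:lie}

Let $T$ be a simple group of Lie type of rank at most $r$. Then $T$ is a linear group of dimension bounded in terms of $r$, we have $|\Out(T)|=O_r(\log|T|)$, and there is $\delta_r\in(0,1/2]$ such that every proper subgroup of $T$ has index at least $|T|^{\delta_r}$; see \cite[Chapter~5]{KL}.

Now let $T$ be classical in characteristic $p$, with absolutely irreducible natural module $V=\FF_Q^m$, where $m\ge9$. Thus $T$ is the quotient of a group $\widehat T\leqslant\SL(V)$ by its scalars, and $|\Out(T)|\le2m\log Q$. A $p$-subgroup of $T$ is the image of a unique unipotent subgroup of $\widehat T$, and we identify the two. If $x\in\Aut(T)$ is induced by an element of $\GL(V)$, let $\rho(x)$ be the least value of $\rk(\hat x-1)$ over all such elements $\hat x$. Otherwise let $\rho(x)=m$. Then $\rho$ is subadditive, and invariant under inversion and under conjugation by $T$. If $x\in T$ is a $p$-element, then $\rho(x)=\rk(x-1)$.

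\begin{lemma}\label{lem:classes}
There is an absolute constant $\delta>0$ such that $|T|\ge Q^{2\delta m^2}$, and $|x^T|\ge Q^{\delta m\rho(x)}$ for every $x\in\Aut(T)$ of prime order.
\end{lemma}
\begin{proof}
Suppose that $x$ is induced by $\hat x\in\GL(V)$, and let $\nu$ be the codimension of a largest eigenspace of $\hat x$ over the algebraic closure. If $\nu<m/2$, then the corresponding eigenvalue lies in $\FF_Q$; hence $\rho(x)\le2\nu$ in all cases. Now $\log_Q|x^T|$ is at least a positive absolute constant times $m\nu$, by \cite[Lemma~3.4]{LS} or \cite[Section~3]{Burness}. For the other automorphisms of prime order, $\log_Q|x^T|$ is at least a positive absolute constant times $m^2$ \cite[Section~3]{Burness}. The bound on $|T|$ follows from the order formulae.
\end{proof}

\section{Canonical maximisers}\label{sec:canonical}

\begin{definition}
Let $r$ be a prime and let $\gamma,\lambda_0>0$. An \emph{$r$-frame for $T$ with parameters $(\gamma,\lambda_0)$} consists of a finite lattice $\cL$ on which $\Aut(T)$ acts by automorphisms, an invariant function $\varphi\colon\cL\to\mathbb R$, and subgroups $P_\sigma\leqslant T$ for $\sigma\in\cL$, with $P_{\sigma^g}=P_\sigma^g$ for $g\in\Aut(T)$, such that the following hold for all $\sigma,\tau\in\cL$.
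\begin{enumerate}
\item[(F1)] $P_\sigma$ fixes $\sigma$. If $\sigma\le\tau$, then every element of $P_\sigma$ that fixes $\tau$ lies in $P_\tau$.
\item[(F2)] If $\sigma<\tau$, then $\varphi(\tau)\ge\varphi(\sigma)+\gamma$.
\item[(F3)] Every $r$-subgroup $Y$ of $P_\sigma\cap P_\tau$ satisfies
\[
\log|Y:Y\cap P_{\sigma\wedge\tau}|\le\lambda_0\bigl(\varphi(\sigma)+\varphi(\tau)-\varphi(\sigma\vee\tau)-\varphi(\sigma\wedge\tau)\bigr).
\]
\end{enumerate}
\end{definition}

For $\sigma=(\sigma_1,\ldots,\sigma_\ell)\in\cL^\ell$, put $P_\sigma=\prod_iP_{\sigma_i}\leqslant N$ and $\varphi(\sigma)=\sum_i\varphi(\sigma_i)$. Then $\Aut(N)$ acts on $\cL^\ell$, and (F1)--(F3) hold in $\cL^\ell$ with the same parameters. The constant in the next result depends neither on $T$ nor on $\ell$.

\begin{proposition}\label{prop:canonical}
Assume \eqref{hyp}, let $X=O_r(H\cap N)$, and fix an $r$-frame for $T$ with parameters $(\gamma,\lambda_0)$. Let $c_1=1+2d\log(d!)$. Then, for some $\lambda\in[\lambda_0,\lambda_0+c_1/\gamma]$, the function
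\[
\sigma\longmapsto\log|X\cap P_\sigma|-\lambda\varphi(\sigma)
\]
attains its maximum on $\cL^\ell$ at an element all of whose coordinates are fixed by $T$.
\end{proposition}
\begin{proof}
For $\lambda\ge\lambda_0$ and an $r$-subgroup $Y$ of $N$, write $f_Y(\sigma)=\log|Y\cap P_\sigma|-\lambda\varphi(\sigma)$.

Let $Z\leqslant Y$, and suppose that each of the groups $A=Y\cap P_\sigma$ and $B=Z\cap P_\tau$ fixes both $\sigma$ and $\tau$. By (F1), $A$ and $B$ lie in $Y\cap P_{\sigma\vee\tau}$, which therefore has order at least $|A||B|/|A\cap B|$. Applying (F3) to $A\cap B\leqslant Z$, we obtain
\begin{equation}\label{eq:super}
f_Y(\sigma\vee\tau)+f_Z(\sigma\wedge\tau)\ge f_Y(\sigma)+f_Z(\tau).
\end{equation}

\smallskip\noindent\textsc{There is a largest maximiser.}
Let $\sigma$ be maximal in $\cL^\ell$ among the maximisers of $f_Y$, and let $Y_1$ be its stabiliser in $Y$. Suppose that $Y_1<Y$. As $Y$ is nilpotent, some $y\in Y\setminus Y_1$ normalises $Y_1$. Then $\tau=\sigma^y$ is another maximiser, with the same stabiliser $Y_1$, and $\tau\not\le\sigma$ by (F2). Both $Y\cap P_\sigma$ and $Y\cap P_\tau$ lie in $Y_1$. So \eqref{eq:super}, with $Z=Y$, shows that $\sigma\vee\tau$ is a maximiser, which is a contradiction.

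Thus every maximal maximiser is fixed by $Y$, and by \eqref{eq:super} there is only one. We denote it by $\sigma_\lambda(Y)$. By uniqueness,
\begin{equation}\label{eq:equiv}
\sigma_\lambda(Y^g)=\sigma_\lambda(Y)^g\qquad\text{for all }g\in\Aut(N).
\end{equation}

\smallskip\noindent\textsc{It is stable under passing to subgroups.}
We claim that, for $Z\leqslant Y$, the set
\[
\{\lambda\ge\lambda_0\mid\sigma_\lambda(Z)\ne\sigma_\lambda(Y)\},
\]
which is a finite union of intervals, has measure at most $\gamma^{-1}\log|Y:Z|$. Since $Z$ is subnormal in $Y$ and the bound is additive along chains, we may assume that $Z\unlhd Y$. Then $Y$ fixes $\tau=\sigma_\lambda(Z)$ by \eqref{eq:equiv}, and it fixes $\sigma=\sigma_\lambda(Y)$. As $f_Z(\sigma\wedge\tau)\le f_Z(\tau)$, inequality \eqref{eq:super} shows that $\sigma\vee\tau$ maximises $f_Y$. Hence $\tau\le\sigma$.

Now regard $\max f_Y-\max f_Z$ as a function of $\lambda$. It is continuous and piecewise linear, with values between $0$ and $\log|Y:Z|$. At all but finitely many points its derivative is $\varphi(\sigma_\lambda(Z))-\varphi(\sigma_\lambda(Y))$. By (F2), this is never positive, and it is at most $-\gamma$ when $\sigma_\lambda(Z)\ne\sigma_\lambda(Y)$. The claim follows.

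\smallskip\noindent\textsc{It is fixed by $G$.}
Let $s$ be one of the elements $s_j$ in the definition of a $d$-pair, and let $H_1$ be the core of $H\cap H^s$ in $H$. Then $H_1$ has index at most $d!$ in $H$ and in $H^s$. The group $X^s\cap H_1$ is a normal $r$-subgroup of $H_1\cap N\unlhd H\cap N$, so it lies in $X$. Hence $X\cap X^s$ has index at most $d!$ in $X^s$, and so also in $X$. By the claim and \eqref{eq:equiv},
\[
\sigma_\lambda(X)=\sigma_\lambda(X\cap X^s)=\sigma_\lambda(X)^s
\]
outside a set of measure at most $2\gamma^{-1}\log(d!)$. Therefore, for some $\lambda$ in the stated interval, $\sigma_\lambda(X)$ is fixed by $s_1,\ldots,s_d$. It is also fixed by $H$, which normalises $X$. So it is fixed by $G$, and in particular by $N$.
\end{proof}

\section{Groups of bounded rank}\label{sec:bounded}

Our first application uses the lattice of centralisers.

\begin{proposition}\label{prop:bounded}
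Assume \eqref{hyp}, and suppose that $T\leqslant\GL_n(\FF)$ for a field $\FF$. There is a constant $C$, depending only on $d$ and $n$, such that $|H\cap N_S|\le C^{|S|}$ for every $S$.
\end{proposition}
\begin{proof}
In this proof, bounded means bounded in terms of $d$ and $n$. Let $\cL$ be the lattice of centralisers in $T$ of subsets of $T$, in which meets are intersections, and let $P_\sigma=\sigma$. A centraliser is the intersection of $T$ with its own linear span, so chains in $\cL$ have length at most $n^2$. Let $h(\sigma)$ be the greatest length of a chain from $1$ to $\sigma$, and put $\varphi(\sigma)=1-2^{-h(\sigma)}$. If $\sigma$ and $\tau$ are incomparable, then $2^{-h(\sigma\wedge\tau)}\ge2^{-h(\sigma)}+2^{-h(\tau)}$. So the right-hand side of (F3) is nonnegative, and for every prime $r$ we have an $r$-frame with parameters $(2^{-n^2},1)$.

Let $X=O_r(H\cap N)$, and take $\lambda$ and a maximiser $\sigma$ as in Proposition~\ref{prop:canonical}. Each $\sigma_i$ is $1$ or $T$. The projection of $X$ to $T_i$ is an $r$-group, so it lies in the centraliser of a nontrivial element. If $\sigma_i=T$, then replacing $\sigma_i$ by this centraliser decreases $\varphi(\sigma)$ without changing $X\cap P_\sigma$, which is impossible. Hence every $\sigma_i$ is trivial and the maximum is $0$. It follows that $\log|X\cap N_S|\le\lambda|S|$. Multiplying over the primes $r\le d$, we get $|F(H\cap N)\cap N_S|\le C_1^{|S|}$ with $C_1$ bounded.

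Let $B=H\cap N_S$, and let $K$ be its projection to one factor. If $r$ is not the characteristic of $\FF$, then the $r$-subgroups of $K$ are monomial over the algebraic closure, and so they are generated by at most $n+\log(n!)$ elements. Each nonabelian composition factor of $K$ has order at most $d!$, and this order is divisible by such a prime $r\le d$. Hence the socle of the quotient of $K$ by its soluble radical has bounded order, and so has this quotient. Therefore the soluble radical $B_0$ of $B$ has index at most $C_2^{|S|}$, with $C_2$ bounded. Finally $B_0\unlhd H\cap N$, so $F(B_0)\leqslant F(H\cap N)\cap N_S$, and we conclude by Theorem~\ref{thm:known}(c).
\end{proof}

\section{Classical groups}\label{sec:classical}

In this section we assume \eqref{hyp}, with $T$ classical as in Section~\ref{sec:lie}. We put $X=O_p(H\cap N)$, and we view $X$ as a unipotent group on $V_1\oplus\cdots\oplus V_\ell$, where $V_i=V$ is the natural module of $T_i$.

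We extend $\rho$ to $\Aut(N)$ as a sum over the factors. A factor $T_i$ contributes $m$ to $\rho(x)$ if $x$ moves it, and contributes $\rho(x_i)$ if $x$ normalises it and induces the automorphism $x_i$. Our goal is the following estimate.

\begin{proposition}\label{prop:count}
Let $\varepsilon>0$. Suppose that $m$ is sufficiently large in terms of $d$ and $\varepsilon$, and that $(2\ell)^4\le Q^{\varepsilon m}$. Then, for every integer $w\ge1$, the group $H$ has at most $Q^{8\varepsilon mw}$ elements $x$ with $\rho(x)\le w$.
\end{proposition}

\subsection{Two frames of subspaces}

Let $\cL_1$ be the lattice of all pairs $(U,W)$ of subspaces of $V$, where $(U,W)\le(U',W')$ if $U\leqslant U'$ and $W\geqslant W'$. The function
\[
\kappa(U,W)=\dim U+\codim W
\]
satisfies $\kappa(\sigma\vee\tau)+\kappa(\sigma\wedge\tau)=\kappa(\sigma)+\kappa(\tau)$. As $m\ge9$, the group $\Aut(T)$ is generated by automorphisms induced by semilinear maps and, if $T$ is linear, the inverse-transpose map. We let the latter act by $(U,W)\mapsto(W^\perp,U^\perp)$. This gives an action of $\Aut(T)$ on $\cL_1$ preserving $\kappa$.

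We will define $P_\sigma$ as the image in $T$ of a subgroup $\widehat P_\sigma$ of $\widehat T$. A $p$-element of $T$ then lies in $P_\sigma$ if and only if its unipotent lift lies in $\widehat P_\sigma$.

\begin{lemma}\label{lem:order}
There is a constant $c_2\ge2$ such that $|X\cap N_S|\le c_2^{m|S|}$ for every $S$.
\end{lemma}
\begin{proof}
Let $\widehat P_{(U,W)}=\{x\in\widehat T\mid[V,x]\leqslant U,\ [W,x]=0\}$ and $\varphi=\kappa$. Since $\widehat P_\sigma\cap\widehat P_\tau=\widehat P_{\sigma\wedge\tau}$, this makes $\cL_1$ a $p$-frame with parameters $(1,1)$. Take $\lambda\le1+c_1$ and a maximiser $\sigma$ as in Proposition~\ref{prop:canonical}.

Let $Y$ be the projection of $X\cap P_\sigma$ to $T_i$. Then $\sigma_i=([V,Y],C_V(Y))$, since otherwise we could decrease $\varphi(\sigma)$ without changing $X\cap P_\sigma$. As $Y$ is unipotent, $[V,Y]\ne V$ and $C_V(Y)\ne0$. As $T$ is irreducible and fixes $\sigma_i$, we get $\sigma_i=(0,V)$. So the maximum is $0$. Comparing with the element whose coordinates are $(V,0)$ on $S$ and $(0,V)$ elsewhere, we obtain $\log|X\cap N_S|\le2\lambda m|S|$.
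\end{proof}

This does not yet exclude, for instance, that $X$ contains the unipotent radical of the stabiliser of a singular point $\langle e\rangle$ in an orthogonal group. That radical has order $Q^{m-2}$, and all its elements have $\rho\le2$. It centralises the large section $e^\perp/\langle e\rangle$, and the second frame is designed to detect this.

\begin{lemma}\label{lem:sections}
There is a constant $c_3$ with the following property. Let $Y\leqslant X$ and, for each $i$, let $U_i$ and $W_i$ be $Y$-invariant subspaces of $V_i$ with $[W_i,Y]\leqslant U_i$. Then
\[
\log_Q|Y|\le c_3m^{3/4}\sum_{i=1}^\ell\min\{\kappa(U_i,W_i),\,m^{1/4}\}.
\]
\end{lemma}
\begin{proof}
Let $b=\lfloor m^{1/4}\rfloor$. Let $\cL_2$ consist of the elements of $\cL_1$ with $\kappa<b$, together with a new largest element $\top$. It is a lattice, in which a join is $\top$ whenever its value in $\cL_1$ has $\kappa\ge b$. Put $\widehat P_\top=\widehat T$ and
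\[
\widehat P_{(U,W)}=\{x\in\widehat T\mid Ux=U,\ Wx=W,\ [W,x]\leqslant U\}.
\]
Then (F1) holds. Let $f(j)=j-j^2/(4b)$ for $j\le b$, and $f(j)=3b/4$ for $j\ge b$. Put $\varphi(\top)=3b/4$, and $\varphi(\sigma)=f(\kappa(\sigma))$ otherwise. The increment $\Delta(j)=f(j+1)-f(j)$ equals $1-(2j+1)/(4b)$ for $j<b$, and vanishes for $j\ge b$. So (F2) holds with $\gamma=1/2$.

Condition (F3) is trivial for comparable elements. Let $\sigma=(U,W)$ and $\tau=(U',W')$ be incomparable, and write $\kappa(\sigma\wedge\tau)=j$, $\kappa(\sigma)=j+a$ and $\kappa(\tau)=j+a'$, with $a,a'\ge1$. Then
\[
\varphi(\sigma)+\varphi(\tau)-\varphi(\sigma\vee\tau)-\varphi(\sigma\wedge\tau)=\sum_{i=0}^{a-1}\bigl(\Delta(j+i)-\Delta(j+a'+i)\bigr)\ge\frac1{2b}.
\]
For $x\in\widehat P_\sigma\cap\widehat P_\tau$, the map $x-1$ induces a linear map
\[
(W+W')/(W\cap W')\longrightarrow(U+U')/(U\cap U')
\]
between spaces of dimension at most $2b$. If $x$ and $y$ induce the same map, then $xy^{-1}\in\widehat P_{\sigma\wedge\tau}$. So the index in (F3) is at most $Q^{4b^2}$, and (F3) holds whenever $\lambda_0\ge8b^3\log Q$.

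Take $\lambda_0=Cm^{3/4}\log Q$, where $C\ge8$ depends only on $d$ and is so large that $\lambda_0\varphi(\top)\ge m\log c_2$. Take $\lambda\le\lambda_0+2c_1$ and a maximiser $\sigma$ as in Proposition~\ref{prop:canonical}. The only elements of $\cL_2$ fixed by $T$ are $(0,V)$ and $\top$. So $P_\sigma=N_S$ for some $S$, and the maximum is $\log|X\cap N_S|-\lambda\varphi(\top)|S|$. By Lemma~\ref{lem:order}, this is at most $0$.

Finally, let $\tau_i=(U_i,W_i)$ if this pair belongs to $\cL_2$, and $\tau_i=\top$ otherwise. Then $Y\leqslant X\cap P_\tau$, so $\log|Y|\le\lambda\varphi(\tau)$, as required.
\end{proof}

\subsection{Elements of small rank}

The next lemma adapts an argument of B.~H.~Neumann \cite{Neumann} on groups with bounded conjugacy classes.

\begin{lemma}\label{lem:neumann}
Let $Y\leqslant\GL(V)$, and suppose that $\rk(y-1)\le s$ for all $y\in Y$. Then there are $Y$-invariant subspaces $U$ and $W$ such that $[W,Y]\leqslant U$ and $\kappa(U,W)$ is bounded in terms of $s$ and $Q$.
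\end{lemma}
\begin{proof}
The average of $1/|vY|$ over $v\in V$ equals the average of $Q^{-\rk(y-1)}$ over $y\in Y$, so it is at least $Q^{-s}$. Hence the set $B$ of vectors with $|vY|\le2Q^s$ has density at least $Q^{-s}/2$. This set is closed under scalar multiplication. So its span $W_1$ has bounded codimension, and every element of $W_1$ is a sum of at most $6Q^s$ elements of $B$. In particular, the $Y$-orbits of vectors in $W_1$ have bounded length.

Choose $v\in W_1$ whose orbit $\{vy_1,\ldots,vy_n\}$ has the greatest length $n$, and let $U$ be the span of this orbit. Let $W_2$ be the subspace of $W_1$ fixed by $y_1,\ldots,y_n$; it has bounded codimension. For $u\in W_2$, the orbit of $v+u$ contains the $n$ distinct vectors $vy_j+u$, and hence no others. Thus, for each $y\in Y$, we have $uy-u=vy_j-vy\in U$ for some $j$. The subspace $W=\{u\in V\mid[u,Y]\leqslant U\}$ is $Y$-invariant and contains $W_2$.
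\end{proof}

We count the elements of small rank in $X$ by a random restriction, in the spirit of the enumeration of small cuts in \cite{KS}.

\begin{lemma}\label{lem:unipotent}
Let $\varepsilon>0$, and let $m$ be sufficiently large in terms of $d$ and $\varepsilon$. If $w\ge\max\{1,|S|\}$, then $X\cap N_S$ has at most $Q^{\varepsilon mw}$ elements $x$ with $\rho(x)\le w$.
\end{lemma}
\begin{proof}
Let $n$ be the number of these elements. By Lemma~\ref{lem:order}, $|X\cap N_S|\le c_2^{mw}$. We may therefore assume that $Q^\varepsilon<c_2$, so that $Q$ is bounded in terms of $d$ and $\varepsilon$. Put $t=\lfloor\varepsilon m/4\rfloor\ge\varepsilon m/8$ and $a=16\varepsilon^{-1}\log c_2$. Then $Q^{ta}\ge c_2^{2m}$.

Choose $t$ vectors of $V_1\oplus\cdots\oplus V_\ell$ uniformly and independently, and let $Y$ be their pointwise stabiliser in $X\cap N_S$. An element $x$ of $X\cap N_S$ lies in $Y$ with probability $Q^{-t\rho(x)}$. So the expectation of $|Y|$ is at least $nQ^{-tw}$. The event that $Y$ contains an element with $\rho>aw$ has probability at most $c_2^{mw}Q^{-taw}\le c_2^{-mw}$, and it contributes at most $1$ to this expectation. Hence we can choose $Y$ so that
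\[
n\le(|Y|+1)Q^{tw}\qquad\text{and}\qquad\rho(y)\le aw\ \text{ for all }y\in Y.
\]

Let $s_i$ be the maximum of $\rho(y_i)$ over $y\in Y$. Averaging the inequality $\rho(y_i)\le\rho(y_iz_i)+\rho(z_i)$ over $z\in Y$, we see that $s_i$ is at most twice the mean of $\rho(z_i)$. Thus $\sum_is_i\le2aw$. Let $s=8ac_3/\varepsilon$. We apply Lemma~\ref{lem:sections} with the following pairs. For $i\notin S$, take $(0,V)$. For $i\in S$ with $s_i\le s$, take the pair given by Lemma~\ref{lem:neumann}; it has $\kappa\le C$, where $C$ depends only on $d$ and $\varepsilon$. For the remaining indices, of which there are at most $2aw/s$, take $(V,0)$. For large $m$ we obtain
\[
\log_Q|Y|\le c_3Cm^{3/4}w+\varepsilon mw/4\le\varepsilon mw/2 .
\]
Hence $n\le2Q^{3\varepsilon mw/4}\le Q^{\varepsilon mw}$.
\end{proof}

For completely reducible groups the same bound holds without reference to a graph.

\begin{lemma}\label{lem:cr}
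Let $\varepsilon>0$, and let $m$ be sufficiently large in terms of $d$ and $\varepsilon$. Let $K\leqslant\GL_m(Q)$ be completely reducible, with nonabelian composition factors of order at most $d!$. Then, for every integer $s\ge0$, at most $Q^{\varepsilon ms}$ elements $y\in K$ satisfy $\rk(y-1)\le s$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:known}(b), we may assume that $1\le s\le c_0/\varepsilon$.

First consider a primitive irreducible group $L\leqslant\GL_b(Q)$, with the same restriction on composition factors and with $b>2s$. We recall its structure, which comes from the fact that every normal subgroup is homogeneous. A maximal abelian normal subgroup $Z$ spans a field, so $Z$ is cyclic and acts semiregularly on nonzero vectors, and $C=C_L(Z)$ has index at most $b$. The group $F=F(C)$ has centre $Z$. It has class at most $2$, because $F'Z\cap Z_2(F)$ is abelian and hence equals $Z$. Thus $|F:Z|$ is the square of the degree of a faithful absolutely irreducible representation of $F$, and $|F:Z|\le b^2$. An absolutely irreducible constituent for the layer of $C$ is a tensor product of nontrivial modules for the components, so there are at most $\log b$ components. Therefore
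\[
n=|F^*(C):Z|\le b^2(d!)^{\log b}.
\]
The group $C/Z$ acts faithfully on $F^*(C)$ and trivially on $Z$. There are at most $n^{\log n}$ automorphisms of $F^*(C)/Z$, and at most $n$ homomorphisms from this group to $Z$. So $|L:Z|\le bn^{1+\log n}\le2^{c_4(\log b)^2}$. Two elements with $\rk(y-1)\le s<b/2$ fix a common nonzero vector, so they cannot be distinct elements of one coset of $Z$. Hence $L$ has at most $2^{c_4(\log b)^2}$ such elements.

In general, write $\FF_Q^m$ as a direct sum of subspaces permuted by $K$, such that the stabiliser of each summand is primitive and irreducible on it. Let $\rk(y-1)\le s$. The summands moved by $y$ have total dimension at most $2s$, and $y$ acts nontrivially on at most $s$ of the others. There are at most $(m+1)^{3s}$ choices for these two sets of summands, and at most $Q^{4s^2}$ choices for the action of $y$ on the sum of the moved ones. On each summand in the second set there are at most $\max\{Q^{4s^2},2^{c_4(\log m)^2}\}$ choices. As $s$ is bounded, the total is at most $Q^{\varepsilon m}$ for large $m$.
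\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
An element $x\in H$ with $\rho(x)\le w$ centralises all but at most $w$ of the factors $T_i$. So there are at most $(2\ell^2|\Out(T)|)^w$ possibilities for its image in $\Out(T)\wr\Sym(\ell)$. If two such elements $x$ and $y$ have the same image, then $xy^{-1}\in H\cap N$ and $\rho(xy^{-1})\le2w$. It remains to count the elements $z\in H\cap N$ with $\rho(z)\le2w$.

There are at most $(2\ell)^{2w}$ choices for the numbers $s_i=\rho(z_i)$. Fix them, and let $S=\{i\mid s_i>0\}$. Let $K_i$ be the projection of $H\cap N$ to $T_i$. The full preimage of $K_i$ in $\GL(V)$ acts completely reducibly on the direct sum of its composition factors on $V$, and the kernel of this action is a $p$-group. By Lemma~\ref{lem:cr}, there are at most $Q^{\varepsilon ms_i}$ possibilities for the coset $z_iO_p(K_i)$. If $z$ and $z'$ give the same coset for every $i$, then $z'z^{-1}\in X\cap N_S$ and $\rho(z'z^{-1})\le4w$. By Lemma~\ref{lem:unipotent}, there are at most $Q^{4\varepsilon mw}$ such quotients.

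Altogether, the number of elements $x$ is at most
\[
\bigl((2\ell)^4|\Out(T)|\bigr)^wQ^{6\varepsilon mw},
\]
and $|\Out(T)|\le Q^{\varepsilon m}$ for large $m$.
\end{proof}

\section{Alternating groups}\label{sec:alt}

For alternating groups, two random conjugates of the stabiliser may meet nontrivially with probability bounded away from $0$, because they may share a transposition; compare \cite{Diaconis}. We show that this is essentially the only obstruction. We count elements by their support along chains of block systems, as in \cite{KPS}.

\begin{proposition}\label{prop:alt}
Let $m$ be sufficiently large in terms of $d$, and let $K\leqslant\Sym(m)$ belong to $\cC_d$. Then $K\cap K^t=1$ for a proportion at least $e^{-d^2}/2$ of the elements $t\in\Alt(m)$.
\end{proposition}
\begin{proof}
On each orbit of $K$, fix a maximal chain of block systems. For a block $B$ in one of these systems with $|B|>1$, call the blocks of the next finer system contained in $B$ its \emph{children}, and let $a_B$ be their size. There are fewer than $m$ such blocks $B$. The stabiliser of $B$ induces a primitive group $P_B$ on the children. Let $\mu_B$ be the least number of children moved by a nontrivial element of $P_B$. If $P_B$ has degree $n$, then either $n\le d$, or $|P_B|\le n^{c_0}$ and $\mu_B\ge\sqrt n/2$. In either case $|P_B|2^{-\mu_B}\le c_5$.

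Call $B$ \emph{special} if $a_B\mu_B=2$. Then the children are points and $P_B=\Sym(B)$. So the special blocks are pairwise disjoint and have size at most $d$. Say that $x\in K$ is \emph{active} at $B$ if it fixes $B$ and permutes its children nontrivially. Let $Y$ be the set of elements of $K$ which are active only at special blocks.

\smallskip\noindent\textsc{Counting by support.}
The support of $x\in K$ is the disjoint union of the moved children of the blocks at which $x$ is active. Once the image of a child of $B$ is known, there are at most $c_0^{a_B}$ choices for the restriction of $x$ to that child. Let $0<z\le1$ and $u=z/(2c_0)$. Then
\[
\sum_{x\in K}u^{|\supp x|}\le\prod_B(1+w_B),\qquad\text{where}\quad w_B=\sum_{1\ne\pi\in P_B}(c_0u)^{a_B|\supp\pi|}\le c_5z^{a_B\mu_B}.
\]
The product is at most $\exp(c_5mz^2)$. An element outside $Y$ is active at some block with $a_B\mu_B\ge3$, so the corresponding sum over $K\setminus Y$ is at most $c_5mz^3\exp(c_5mz^2)$. Taking $z=\sqrt{s/m}$, we find that the numbers of elements moving exactly $s$ points in $K$ and in $K\setminus Y$ are at most
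\[
(c_6m/s)^{s/2}\qquad\text{and}\qquad m^{-1/2}(c_6m/s)^{s/2},
\]
respectively.

A permutation of prime order $r$ moving $s$ points has at least
\[
\frac{m!}{2\,(m-s)!\,r^{s/r}(s/r)!}\ge\frac12\Bigl(\frac me\Bigr)^ss^{-s/2}
\]
conjugates under $\Alt(m)$. Choose $t\in\Alt(m)$ uniformly. The probability that $y^t=x$ for some $x,y\in K$ of prime order, not both in $Y$, is therefore at most
\[
4m^{-1/2}\sum_{s\ge2}(c_6e)^ss^{-s/2},
\]
which tends to $0$ as $m\to\infty$.

\smallskip\noindent\textsc{The special blocks.}
Let $\Delta$ be the disjoint union of the complete graphs on the special blocks. If $Y\cap Y^t$ contains a nontrivial element, then $\Delta$ and $\Delta^t$ have a common edge. Let $Z$ be the number of common edges. Its mean is $\mu=|E\Delta|^2/\binom m2\le d^2$.

Fix $j$, and consider the $j$th factorial moment of $Z$, recalling that $\Alt(m)$ is $(m-2)$-transitive. There are $|E\Delta|^j+O(m^{j-1})$ ordered $j$-tuples of pairwise disjoint edges of $\Delta$, and they contribute $\mu^j+O(1/m)$. Any other $j$-tuple of distinct edges spans $v$ vertices and $h$ components with $v\ge2h+1$. There are $O(m^h)$ tuples of each such shape, so they contribute $O(m^{2h-v})=O(1/m)$. The implied constants depend only on $d$ and $j$. By the Bonferroni inequalities, $Z=0$ with probability $e^{-\mu}+o(1)$, uniformly in $K$. The proposition follows.
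\end{proof}

\section{Monolithic groups}\label{sec:mono}

To pass from $T$ to $T^\ell$ we will sometimes use double cosets as colours. This device is due to Zenkov \cite{Zenkov}, and it is used in the same way in \cite{BSS}.

\begin{lemma}\label{lem:colour}
Assume \eqref{hyp}, and let $K_i\leqslant\Aut(T_i)$ be the group induced by $N_H(T_i)$. Suppose that, for each $i$, there are at least $c_0$ double cosets $K_itK_i$ with $t\in T_i$ and $K_i\cap K_i^t=1$. Then $H\cap H^g=1$ for some $g\in N$.
\end{lemma}
\begin{proof}
In each $H$-orbit on the factors, choose one factor $T_i$, and identify the others with it by means of fixed elements of $H$. Every $x\in H$ then has the form $(x_1,\ldots,x_\ell)\pi$, where $x_j\in K_i$ whenever $T_j$ is in the orbit of $T_i$. By Theorem~\ref{thm:known}(d), the group induced by $H$ on the factors has an asymmetric colouring with at most $c_0$ colours. For each orbit, assign to the colours representatives $t$ of distinct double cosets as in the statement. Let $g=(g_1,\ldots,g_\ell)$, where $g_j$ is the representative assigned to the colour of $j$.

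Suppose that $x$ and $gxg^{-1}$ lie in $H$. Then $g_jx_jg_{j^\pi}^{-1}\in K_i$ whenever $T_j$ is in the orbit of $T_i$. So $\pi$ preserves the colouring, and $\pi=1$. Now $x_j\in K_i\cap K_i^{g_j}=1$ for all $j$.
\end{proof}

\begin{proposition}\label{prop:mono}
There is a constant $c_7$ such that the following holds under \eqref{hyp}. Suppose that $|T|>c_7$ and, if $T$ is of Lie type, that $\log|T|>c_7(\log\ell)^2$. Then $H\cap H^g=1$ for some $g\in N$. Moreover, if $\ell=1$, then the number of double cosets $HgH$ with this property tends to infinity with $|T|$, uniformly for fixed $d$.
\end{proposition}
\begin{proof}
We take $c_7$ large enough to exclude the sporadic groups.

\smallskip\noindent\textsc{$T$ is alternating.}
Let $T=\Alt(m)$. A double coset of a subgroup $K\in\cC_d$ of $\Sym(m)$ has at most $c_0^{2m}$ elements. By Proposition~\ref{prop:alt}, the number of double cosets $KtK$ with $t\in T$ and $K\cap K^t=1$ tends to infinity with $m$. Now apply Lemma~\ref{lem:colour}.

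\smallskip\noindent\textsc{$T$ is of Lie type.}
We will define a number $R\ge9$, and an integer weight on $\Aut(N)$ which is invariant under conjugation by $N$ and positive on nontrivial elements, such that for all $w\ge1$:
\begin{enumerate}
\item[(a)] $H$ has at most $R^{w/4}$ elements of weight at most $w$;
\item[(b)] $|x^N|\ge R^w$ for every element $x$ of prime order and weight $w$.
\end{enumerate}
For a uniformly random $g\in N$, the probability that $H\cap H^g\ne1$ is then at most
\[
\sum_{x\in H\text{ of prime order}}\frac{|x^N\cap H|}{|x^N|}\le\sum_{w\ge1}R^{-w/2}\le\frac12 .
\]
For (b), note that $|x^N|$ is a product over the cycles of $x$ on the factors. A fixed factor contributes $|x_i^T|$, and a cycle of length $j>1$ contributes $|T|^{j-1}\ge|T|^{j/2}$.

Let $\delta$ be as in Lemma~\ref{lem:classes}, let $\varepsilon=\delta/32$, and let $m_0\ge9$ be large enough for Proposition~\ref{prop:count}. Suppose first that $T$ is classical of dimension $m\ge m_0$. Since $(m\log Q)^2\ge\log|T|$, our hypothesis gives $(2\ell)^4\le Q^{\varepsilon m}$ when $c_7$ is large. Take the weight $\rho$ and $R=Q^{\delta m}$. Then (a) is Proposition~\ref{prop:count}, and (b) follows from Lemma~\ref{lem:classes}.

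In the remaining cases $T$ has rank at most $r$, where $r$ depends only on $d$. Let the weight of $x$ be the number of factors that it does not centralise, and let $R=|T|^{\delta_r}$. Then (b) follows from Section~\ref{sec:lie}. The elements of $H$ of weight at most $w$ have at most $(2\ell^2|\Out(T)|)^w$ images in $\Out(T)\wr\Sym(\ell)$. Two of them with the same image differ by an element of $H\cap N_S$ for some $S$ with $|S|\le2w$. By Proposition~\ref{prop:bounded}, their number is at most $(C\ell^4\log|T|)^w$, where $C$ depends only on $d$. This gives (a) when $c_7$ is large.

Finally, let $\ell=1$. In both cases (a) gives $|H|\le|T|^{1/8}$. Since $H\cap H^g=1$ for at least half of the elements $g\in T$, these elements lie in at least $|T|^{3/4}/2$ double cosets.
\end{proof}

\begin{remark}\label{rem:ell}
The condition involving $\ell$ is used only to absorb the number of ways of choosing the factors on which an element acts. The bounds in Proposition~\ref{prop:bounded} and Lemma~\ref{lem:unipotent} hold for every $\ell$. It would be interesting to replace the union bound above by an argument that is insensitive to this choice.
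\end{remark}

We can now prove the main results. Let $(G,H)$ be a $d$-pair. Call a minimal normal subgroup $N$ of $G$ \emph{separating} if it is nonabelian and, for some $g\in N$, the images of $H$ and $H^g$ in $G/C_G(N)$ intersect trivially. We observe that
\begin{equation}\label{eq:sep}
\begin{gathered}
\text{if every minimal normal subgroup of $G$ is separating,}\\
\text{then $H\cap H^g=1$ for some $g\in G$.}
\end{gathered}
\end{equation}
Indeed, let $g$ be the product of suitable elements, one from each minimal normal subgroup. These subgroups centralise each other, so $H\cap H^g$ centralises the socle, and hence it is trivial.

\begin{proof}[Proof of Theorem~\ref{thm:radical}]
Let $c=c_7$. The image of $(G,G_\alpha)$ in $G/W_c(G)$ is a $d$-pair, and no minimal normal subgroup of this quotient is $c$-wide. By Proposition~\ref{prop:mono}, all of them are separating, and we conclude by \eqref{eq:sep}.
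\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here, bounded means bounded in terms of $d$ and $k$. Let $H=G_\alpha$, and let $M$ be maximal among the semiregular normal subgroups of $G$. Since $H\cap M=1$ and $G$ has base size greater than $2$, the group $HM/M$ meets all of its conjugates in $G/M$ nontrivially. By \eqref{eq:sep}, some minimal normal subgroup $N/M\cong T^\ell$ of $G/M$ is not separating.

By the choice of $M$, the group $N$ is not semiregular. So, if $T$ is abelian, then $|T|$ divides $|H|$ and $|T|\le d$. If $T$ is nonabelian, then $N/M$ is $c_7$-wide by Proposition~\ref{prop:mono}. Thus (ii) holds if $N$ has more than $k$ orbits, and we assume that it has at most $k$.

As $\Gamma$ is connected, there is a set $\Delta$ of representatives for the $N$-orbits which contains $\alpha$ and induces a connected subgraph. For each vertex $\beta$ with a neighbour in $\Delta$, choose $n_\beta\in N$ with $\beta\in\Delta^{n_\beta}$. Let $N_1$ be the group generated by these elements, of which there are at most $dk$. The set $\Delta^{N_1}$ is closed under adjacency. Hence $N_1$ has the same orbits as $N$, and $N=N_\alpha N_1$. Moreover, $\alpha^{n_\beta}$ is at distance at most $2k$ from $\alpha$, so $|H:H\cap H^{n_\beta}|\le d^{2k}$.

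We claim that $|T|$ is bounded. We may assume that $T$ is nonabelian. Let $T_i$ be a simple factor of $N/M$, and let $K_i\leqslant\Aut(T_i)$ be induced by $N_H(T_i)$. Then $K_iT_i$ is generated by $K_i$ and the projections of the $n_\beta$. As each $n_\beta$ normalises $T_i$, the group $N_H(T_i)$ meets its conjugate by $n_\beta$ in a subgroup of index at most $d^{2k}$. Hence $(K_iT_i,K_i)$ is a $d^{2k}$-pair. If $|T|$ were large, then the last assertion of Proposition~\ref{prop:mono}, together with Lemma~\ref{lem:colour}, would show that $N/M$ is separating. This proves the claim.

The group $N_1M/M\leqslant T^\ell$ has at most $|T|^{dk}$ homomorphisms to $T$, so its order is bounded. Hence the semiregular normal subgroup $M$ has a bounded number of orbits. By \cite[Theorem~10]{PrSV}, if a normal subgroup of $G$ has boundedly many orbits and bounded vertex-stabilisers, then the vertex-stabilisers of $G$ are bounded. So $|H|$ is bounded.

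Since $H\cap H^g\ne1$ for all $g$, the group $G$ is covered by the sets $\{g\in G\mid x^g=y\}$ with $x,y\in H\setminus\{1\}$. Therefore $|x^G|\le|H|^2$ for some nontrivial $x\in H$. By Dietzmann's lemma, the normal closure $L$ of $x$ has order at most $|H|^{|H|^2}$. If $|V\Gamma|\le k|L|$, then (i) holds. Otherwise $L$ has more than $k$ orbits. In this case, take a chief series of $G$ through $L$. Its smallest term that is not semiregular lies in $L$, and together with the preceding term it gives a chief factor of bounded order satisfying (ii).
\end{proof}

\end{document}
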